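\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Vector invariants of reductive groups]{Generators and relations for vector invariants of reductive groups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Weyl's polarization theorem fails in positive characteristic. We prove a substitute that holds over the integers. Let $G$ be a split reductive group and $V$ a module whose coordinate ring has a good filtration. There is a module $T$, independent of $n$, such that the algebra of equivariant polynomial maps $V^n\to\End(T)$ is presented by finitely many generators in one vector variable and finitely many identities in two. The invariants of $n$ vectors form a corner of this algebra and are spanned by traces of words in the generators. This applies to $F_4$ and $E_6$ acting on the Albert algebra over any commutative ring, to $E_7$ when $2$ is invertible, and to simultaneous conjugation in any split reductive group.
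\end{abstract}

\maketitle
\section*{Introduction}

The vector invariants of $G_2$ and $Spin(7)$ in characteristic zero were found by Schwarz \cite{schw}. Zubkov and Shestakov \cite{zs} proved that his generators suffice in odd characteristic, and suggested that their reduction to multilinear invariants might serve for the other exceptional groups.

In characteristic zero every such problem is finite. By Weyl's theorem \cite{weyl}, the invariants of any number of copies of $V$ are obtained by polarization from those of $\dim V$ copies. In positive characteristic this is false. For tuples of matrices \cite{dkz}, and for orthogonal groups in characteristic two \cite{df}, the degrees of the generators can grow with the number of copies. Weyl's theorem survives up to integral extensions or separation of orbits \cite{knop,gross,dkw}, and in large characteristic \cite{dm}. Generators and relations in small characteristic have been found group by group, as in \cite{dp,don92,z96,z99}. We know of no general finite description in the literature.

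This paper gives one. Let $G$ be a split reductive group over a field or a subring of $\Q$. Let $X$ be a $G$-module whose coordinate ring has a good filtration, or let $X=G$ with the conjugation action. We construct a tilting module $T$ and finitely many equivariant maps $c_1,\ldots,c_r:X\to\End(T)$ with the following properties for every $n$ (Theorem \ref{main} and Corollary \ref{traces}).
\begin{enumerate}
\item The algebra $\M_n$ of all equivariant maps $X^n\to\End(T)$ is generated by the constant ones and the $c_a(x_i)$, $1\leq i\leq n$.
\item Its defining relations are the instances of a finite list of identities. The list is independent of $n$, and each identity involves at most two of the $x_i$.
\item The algebra of invariants of $X^n$ is $e\M_ne$ for a constant idempotent $e$. It is spanned by $1$ and the traces of words in the $c_a(x_i)$.
\end{enumerate}
The same formulas remain valid after any change of the ground ring. Thus the first and second fundamental theorems, for all $n$ at once, are reduced to a finite calculation with two variables. Statement (3) says that the description of invariants by traces, due to Procesi \cite{pro} and Donkin \cite{don92} for matrices, has a counterpart for every split reductive group.

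The result covers $F_4$ and $E_6$ over $\Z$, the $56$-dimensional module of $E_7$ over $\Z[\frac12]$, and the adjoint module of $E_8$ over $\Z[\frac1{30}]$ (Theorem \ref{exceptional}). It gives a finite list of identities describing Lafforgue's pseudocharacters for every split reductive group over $\Z$ (Corollary \ref{pseudo}). In characteristic zero it shows that the invariant ring of any $G$-module is a corner of a quadratic algebra, on a finite quiver whose vertices depend only on the set of weights (Corollary \ref{charzero}).

The module $T$ is large. Our generators and relations are specified as generators of certain finite modules of equivariant maps, and they are far from minimal. We do not obtain short lists like those of \cite{schw,zs}. The case of $E_7$ in characteristic $2$, and that of the adjoint module of $E_8$ in characteristics $2,3,5$, are not covered.

The first section introduces matrix concomitants, and the second collects what we need about good filtrations. In the third section we construct an increasing sequence of polytopes, beginning with a zonotope. Facets of one of these polytopes that come near a given point never have opposite signs on a weight. In the fourth section this property is used to compute the homology of a bar complex of multilinear concomitants in small degree.

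The fifth section contains the main step. Passing from one polytope to the next does not change the low homology of the bar complex, and in the limit the complex is that of a sphere. So the calculation in small degree controls all degrees. In the sixth section we pass from multilinear concomitants to arbitrary ones, and the seventh section contains the applications.

Several ideas come from earlier work. Indexing modules of covariants by the lattice points of a zonotope is due to \v{S}penko and Van den Bergh \cite{svdb}. Their zonotope grows with $n$, whereas ours is fixed. For a torus, the generation statement is a form of the Steinitz lemma on rearranging sums of vectors \cite{stein}, and the use of order complexes to compute bar homology is standard for semigroup rings \cite{prs}. Reduction to the multilinear case through surjections with good kernels is the method of \cite{don92} and \cite[Proposition 6.2]{zs}.

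\section{Matrix concomitants}

Throughout, $k$ is a field or a subring of $\Q$, and $G$ is a nontrivial split connected reductive group scheme over $k$. A \emph{lattice} is a $G$-module that is free of finite rank over $k$. Invariants are taken in the sense of group schemes. Over an infinite field they are the invariants of $G(k)$.

Let $T$ be a lattice and $E=\End_G(T)$. For a $G$-module $N$ put
\[\M(N)=(\End(T)\otimes N)^G=\Hom_G(T,T\otimes N).\]
This is an $E$-bimodule. Multiplication of matrices gives associative products
\[\M(N)\otimes_E\M(N')\to\M(N\otimes N'),\qquad fg=(f\otimes 1)\circ g.\]
If $A=k[X]$ is a commutative $G$-algebra, then $\M_n=\M(A^{\otimes n})$ is the algebra of equivariant morphisms $X^n\to\End(T)$. Following \cite{pro}, we call its elements \emph{matrix concomitants}. For $c\in\M_1$ we write $c(x_i)$ for the concomitant obtained by applying $c$ to the $i$-th argument.

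Our $T$ will have the trivial module $k$ as a direct summand. Let $e\in E$ be the projection onto it. Then
\begin{equation}\label{corner}
e\M(N)e=N^Ge,\qquad f=\tr(fe)\quad\text{for }f\in N^G.
\end{equation}

\section{Good modules and tilting modules}

Our reference for this section is \cite{jan}, Part II, Chapter 4 and Appendices A, B and E.

Fix a split maximal torus, with character group $\Lambda$, root system $\Phi$ and Weyl group $W$. Let $U$ be the unipotent subgroup of the positive roots and $B$ the Borel subgroup of the negative roots. For $\Omega\subseteq\Lambda$, let $\Omega^+$ be the set of dominant weights in $\Omega$. For $\lambda\in\Lambda^+$, let $\nabla(\lambda)=\mathrm{ind}_B^G\lambda$ be the induced module and $\Delta(\lambda)$ the Weyl module. The space $N^U_\lambda$ of $U$-invariants of weight $\lambda$ in $N$ equals $\Hom_G(\Delta(\lambda),N)$.

A lattice is \emph{good} if it has a filtration with factors $\nabla(\lambda)$. It is \emph{Weyl filtered} if its dual is good, and \emph{tilting} if it has both properties. We also call the union of an increasing sequence of good lattices a good module.

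\begin{pr}\label{standard}
The following statements hold.
\begin{enumerate}
\item If $D$ is a Weyl filtered lattice and $N$ is good, then $\Ext^i_G(D,N)=0$ for $i>0$, and $\Hom_G(D,N)$ commutes with base change.
\item A lattice $N$ is good if and only if $\Ext^1_G(\Delta(\lambda),N)=0$ for all $\lambda\in\Lambda^+$, and also if and only if it is good over the algebraic closure of every residue field of $k$.
\item Tensor products of good modules are good, and good modules remain good on Levi subgroups and their derived groups \cite{don85,mat}.
\item For $\lambda\in\Lambda^+$ there is a tilting lattice $T(\lambda)$ whose weights are at most $\lambda$, with $\lambda$ of multiplicity one \cite{don93}. It maps onto $\nabla(\lambda)$ and contains $\Delta(\lambda)$ with Weyl filtered quotient. We take $T(0)=k$.
\item If $A$ is a finitely generated commutative $G$-algebra, then $A^U$ is finitely generated \cite{fvdk}.
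\end{enumerate}
\end{pr}

A complex of good modules is \emph{strongly exact} if $\Hom_G(D,-)$ makes it exact for every Weyl filtered lattice $D$. A short exact sequence of good modules is strongly exact by (1). Tensoring with a good module preserves strong exactness, because $\Hom_G(D,N\otimes N')=\Hom_G(D\otimes N'^*,N)$ for a lattice $N'$.

\begin{lm}\label{surj}
If a homomorphism $\phi:N\to N'$ of good lattices is surjective on $U$-invariants, then it is surjective and its kernel is good.
\end{lm}
\begin{proof}
The map $\Hom_G(D,\phi)$ is onto for $D=\Delta(\lambda)$. By induction on the length of a Weyl filtration, it is onto for every Weyl filtered $D$. Lifting the maps $T(\lambda)\to\nabla(\lambda)$ along a good filtration shows that $N'$ is a quotient of a tilting lattice, so $\phi$ is onto. The long exact sequence now gives $\Ext^1_G(\Delta(\lambda),\ker\phi)=0$.
\end{proof}

A \emph{window} is a finite $W$-stable set $\Omega\subset\Lambda$ such that every dominant weight below an element of $\Omega^+$ lies in $\Omega$. For example, the weights in a $W$-stable convex polytope form a window. Let $O_\Omega N$ be the largest submodule of $N$ with all weights in $\Omega$. This is Donkin's truncation functor. For $N'\subseteq N$ we have $O_\Omega N'=N'\cap O_\Omega N$.

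The group $\Ext^1_G(\nabla(\lambda),\nabla(\mu))$ vanishes unless $\lambda>\mu$, so a good filtration can be reordered. This has the following standard consequences. On good lattices, $O_\Omega$ is exact and has good values. For windows $\Omega'\subseteq\Omega$, the quotient $O_\Omega N/O_{\Omega'}N$ has a filtration, natural in the good lattice $N$, with factors
\begin{equation}\label{layers}
N^U_\nu\otimes\nabla(\nu),\qquad\nu\in\Omega^+\setminus\Omega'.
\end{equation}

\begin{lm}\label{factor}
Let $\Omega$ be a window and $T=\bigoplus_{\lambda\in\Omega^+}T(\lambda)$. For good lattices $Y$ and $N$, composition induces an isomorphism
\[\Hom_G(T,Y)\otimes_E\M(N)\simeq\Hom_G(T,O_\Omega(Y)\otimes N).\]
\end{lm}
\begin{proof}
Since $\Hom_G(T,Y)=\Hom_G(T,O_\Omega Y)$, we may assume that $Y=O_\Omega Y$. Every map $\Delta(\lambda)\to Y$ extends to $T(\lambda)$, so some map $T^{\oplus a}\to Y$ is onto on $U$-invariants. By Lemma \ref{surj} it is onto, and its kernel is good with weights in $\Omega$. Repeating this gives a strongly exact sequence $T^{\oplus b}\to T^{\oplus a}\to Y\to0$. Both sides of the formula are right exact on this sequence, and they agree for $Y=T$.
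\end{proof}

Let $e_\alpha^{(m)}$ denote the divided powers of the root vector of $\alpha$. For a lattice $N$, projection of $\nabla(\lambda)$ onto its highest weight line gives the \emph{leading coefficient} map $\ell:\nabla(\lambda)\otimes N\to N$. The next lemma is well known.

\begin{lm}\label{leading}
The map $\ell$ identifies $(\nabla(\lambda)\otimes N)^U$ with
\[N[\lambda]=\{v\in N\mid e_\alpha^{(m)}v=0\text{ for all simple }\alpha\text{ and all }m>\la\lambda,\alpha^\vee\ra\}.\]
\end{lm}
\begin{proof}
An element of $(\nabla(\lambda)\otimes N)^U$ is a morphism $f:G\to N$ with $f(ugb)=\lambda(b)^{-1}uf(g)$ for $u\in U$ and $b\in B$, and $\ell(f)=f(1)$. Every $v\in N$ defines such a morphism on the big cell $UB$. As $G$ is normal, it extends to $G$ if and only if it extends over the divisors $Us_\alpha B$ with $\alpha$ simple. In rank one, this says that the polynomial $\sum_m x^me_\alpha^{(m)}v$ has degree at most $\la\lambda,\alpha^\vee\ra$.
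\end{proof}

\section{A sequence of polytopes}

Fix a finite $W$-stable set $\Sigma=-\Sigma\subset\Lambda$ that contains $\Phi$ and spans $\Lambda\otimes\mathbb{R}$. Let $\Xi$ be the finite set of primitive cocharacters whose kernel in $\Lambda\otimes\mathbb{R}$ is spanned by elements of $\Sigma$. Put
\[\delta=\max\{\la\mu,\xi\ra\mid\mu\in\Sigma,\ \xi\in\Xi\cup\Phi^\vee\},\qquad h(\xi)=\sum_{\mu\in\Sigma}\max(\la\mu,\xi\ra,0).\]
Each facet of a zonotope is parallel to a hyperplane spanned by some of its generating segments. Therefore
\[\Pi=\sum_{\mu\in\Sigma}[0,\mu]=\{x\mid\la x,\xi\ra\leq h(\xi)\text{ for all }\xi\in\Xi\}.\]

Fix also an integer $q\geq2$. We define $W$-invariant functions $b_a:\Xi\to\Z$ for $a\geq0$, starting from $b_0=2q\delta h$. Given $b_a$, let $t_a$ be the minimum of $(b_a(\xi)+1)/h(\xi)$, and choose a dominant $\xi_a\in\Xi$ where it is attained. Define $b_{a+1}$ by adding $1$ to $b_a$ on the orbit $W\xi_a$. The sequence $t_a$ is nondecreasing and $t_0>2q\delta$. By induction,
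\begin{equation}\label{between}
t_ah-1\leq b_a\leq b_{a+1}\leq t_ah.
\end{equation}
In particular $t_a\to\infty$. So the windows
\[\Omega_a=\{\nu\in\Lambda\mid\la\nu,\xi\ra\leq b_a(\xi)\text{ for all }\xi\in\Xi\}\]
increase from $\Omega_0=\Lambda\cap2q\delta\Pi$ and exhaust $\Lambda$.

For the rest of this section fix $a\geq0$ and $\lambda\in\Omega_{a+1}^+$. Call $\xi\in\Xi$ \emph{close} if
\[\la\lambda,\xi\ra+q\delta>b_a(\xi).\]
If $\xi$ is not close, then its inequality holds for $\lambda$ plus any sum of at most $q$ elements of $\Sigma$.

\begin{lm}\label{close}
The close cocharacters have the following properties.
\begin{enumerate}
\item No $\mu\in\Sigma$ is positive on one close cocharacter and negative on another.
\item Every close $\xi$ is dominant. If $\alpha$ is simple and $\la\alpha,\xi\ra\neq0$ for some close $\xi$, then $\la\lambda,\alpha^\vee\ra\geq q\delta$.
\item If $\la\lambda,\xi\ra>b_a(\xi)$, then $\xi=\xi_a$ and $\la\lambda,\xi\ra=b_a(\xi)+1$.
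\end{enumerate}
\end{lm}
\begin{proof}
Put $t=t_a$. By \eqref{between} we have $\lambda\in t\Pi$, so $\lambda=\sum_\mu y_\mu\mu$ with $0\leq y_\mu\leq t$. Set
\[\sigma(\xi)=th(\xi)-\la\lambda,\xi\ra=\sum_{\la\mu,\xi\ra>0}(t-y_\mu+y_{-\mu})\la\mu,\xi\ra.\]
All summands are nonnegative. If $\la\mu,\xi\ra>0>\la\mu,\xi'\ra$, we keep only the summand of $\mu$ in $\sigma(\xi)$ and that of $-\mu$ in $\sigma(\xi')$. This gives
\begin{equation}\label{opposite}
\sigma(\xi)+\sigma(\xi')\geq2t\min(\la\mu,\xi\ra,-\la\mu,\xi'\ra).
\end{equation}
For close $\xi$, \eqref{between} gives $\sigma(\xi)\leq q\delta$. Since $t>2q\delta$, statement (1) follows.

Let $\xi$ be close and let $\alpha$ be a root with $m=\la\alpha,\xi\ra>0$. Then
\[\sigma(s_\alpha\xi)=\sigma(\xi)+m\la\lambda,\alpha^\vee\ra.\]
Applying \eqref{opposite} to $\alpha$, $\xi$ and $s_\alpha\xi$, we get $\la\lambda,\alpha^\vee\ra\geq2t-2q\delta>q\delta$. As $\lambda$ is dominant, $\alpha$ is positive. This proves (2).

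In (3), the cocharacter $\xi$ is close and hence dominant. It lies in $W\xi_a$ because $\lambda\in\Omega_{a+1}$. So $\xi=\xi_a$, and the equality follows from the definition of $b_{a+1}$.
\end{proof}

\begin{lm}\label{poset}
Let $1\leq|J|\leq q$ and $\mu_j\in\Sigma$ for $j\in J$, and write $\mu(S)=\sum_{j\in S}\mu_j$. Suppose that $\lambda+\mu(J)\in\Omega_a$. Let $\mathcal P$ be the poset of nonempty proper subsets $S\subset J$ with $\lambda+\mu(S)\in\Omega_a$. Then the reduced homology of $\mathcal P$ vanishes outside degree $|J|-2$.
\end{lm}
\begin{proof}
The poset of all nonempty proper subsets of $J$ triangulates a sphere of dimension $|J|-2$. Let $\mathcal P'$ be the complement of $\mathcal P$ in it. If $\mathcal P'$ is empty, we are done. Otherwise we show that $\mathcal P'$ is contractible, and then $\mathcal P$ is acyclic by Alexander duality.

Let $J_+$ be the set of $j$ such that $\mu_j$ is positive on some close cocharacter. By Lemma \ref{close}(1), for every close $\xi$ and every $S\subseteq J$,
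\[\la\mu(S),\xi\ra\leq\la\mu(S\cup J_+),\xi\ra\leq\la\mu(J_+),\xi\ra.\]
Suppose that $J_+\neq\emptyset$. If $S\in\mathcal P'$, then $S\cup J_+$ and $J_+$ violate the same inequality as $S$. In particular neither equals $J$, so both lie in $\mathcal P'$. The inclusions $S\subseteq S\cup J_+\supseteq J_+$ contract $\mathcal P'$.

Suppose that $J_+=\emptyset$. Then $\lambda$ itself violates an inequality. By Lemma \ref{close}(3), $\mathcal P'$ consists of the nonempty subsets of $\{j\mid\la\mu_j,\xi_a\ra=0\}$, a set different from $J$. So $\mathcal P'$ has a greatest element.
\end{proof}

\section{Multilinear concomitants of small degree}

Let $J$ be a nonempty finite set and let $V_j$, $j\in J$, be good lattices with weights in $\Sigma$. For $S\subseteq J$ put $V_S=\bigotimes_{j\in S}V_j$. Tensor products that differ only in the order of the factors are identified.

Let $(J_1|\ldots|J_i)$ be an ordered partition of $J$ into nonempty blocks, and put $S_l=J_1\cup\ldots\cup J_l$. For a window $\Omega$ and a good lattice $N$ define
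\begin{equation}\label{cuts}
N_\Omega(J_1|\ldots|J_i)=\bigcap_{1\leq l<i}O_\Omega(N\otimes V_{S_l})\otimes V_{J\setminus S_l}\ \subseteq\ N\otimes V_J.
\end{equation}
For $i=1$ this is $N\otimes V_J$. For $i>1$ we have
\begin{equation}\label{recursion}
N_\Omega(J_1|\ldots|J_i)=O_\Omega\bigl(N_\Omega(J_1|\ldots|J_{i-1})\bigr)\otimes V_{J_i}.
\end{equation}
Hence \eqref{cuts} is a good lattice and an exact functor of the good lattice $N$.

Let $\mathsf B_\Omega(N,J)$ be the complex whose term of degree $i$ is the direct sum of the modules \eqref{cuts} over all ordered partitions into $i$ blocks. Its differential is $\sum_{1\leq l<i}(-1)^{l-1}d_l$, where $d_l$ is the inclusion obtained by merging $J_l$ and $J_{l+1}$. For dominant $\lambda$ and $\kappa$ put
\[\mathsf B_a(\lambda,\kappa,J)=\mathsf B_{\Omega_a}(\nabla(\lambda),J)^U_\kappa.\]
This is a complex of free $k$-modules of finite rank.

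\begin{lm}\label{support}
Let $f\in(\nabla(\lambda)\otimes V_J)^U_\kappa$ and $S\subseteq J$. Then $f$ lies in $O_{\Omega_a}(\nabla(\lambda)\otimes V_S)\otimes V_{J\setminus S}$ if and only if $\lambda+\mu\in\Omega_a$ for every weight $\mu$ such that $\ell(f)$ has a nonzero component in $(V_S)_\mu\otimes V_{J\setminus S}$.
\end{lm}
\begin{proof}
The condition is clearly necessary. Assume that it holds. Let $Y\subseteq\nabla(\lambda)\otimes V_S$ consist of the contractions of $f$ with linear forms on $V_{J\setminus S}$. It is stable under $U$ and the maximal torus.

Suppose that $Y$ has a weight $\nu$ with $\la\nu,\xi\ra>b_a(\xi)$ for a dominant $\xi\in\Xi$, and take a maximal such $\nu$. Then $Y_\nu$ consists of $U$-invariants. By Lemma \ref{leading}, $\ell(Y_\nu)\neq0$. The elements of $\ell(Y_\nu)$ are contractions of $\ell(f)$ and have weight $\nu-\lambda$, contrary to the assumption.

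Thus the weights of $Y$ satisfy the inequalities for all dominant $\xi$. The same holds for the $G$-submodule generated by $Y$, since each of its weights lies below a weight of $Y$. By $W$-invariance, all its weights lie in $\Omega_a$.
\end{proof}

\begin{pr}\label{small}
If $|J|\leq q$, $\lambda\in\Omega_{a+1}^+$ and $\kappa\in\Omega_a^+$, then $\mathsf B_a(\lambda,\kappa,J)$ has no homology outside degree $|J|$.
\end{pr}
\begin{proof}
Grade each $V_j$ by giving a vector of weight $\mu$ the degree $(\la\mu,\xi\ra)_\xi$, where $\xi$ runs over the cocharacters close to $\lambda$. Then $V_J$ is multigraded, with one such degree for each $j\in J$.

Let $\alpha$ be simple. If $\alpha$ vanishes on all close cocharacters, then the operators $e_\alpha^{(m)}$ preserve this multigrading. Otherwise $\la\lambda,\alpha^\vee\ra\geq q\delta$ by Lemma \ref{close}(2). The weights of $V_J$ take values in $[-q\delta,q\delta]$ on $\alpha^\vee$, so in this case $e_\alpha^{(m)}$ is zero on $V_J$ for $m>\la\lambda,\alpha^\vee\ra$. It follows that $V_J[\lambda]_{\kappa-\lambda}$ is the direct sum of its multihomogeneous components.

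Let $Z$ be a nonzero component. Choose weights $\mu_j$ of $V_j$ that realize its multidegree and satisfy $\lambda+\mu(J)=\kappa$. Whether $\lambda+\mu(S)$ lies in $\Omega_a$ depends only on the multidegree, since only close cocharacters matter. By Lemmas \ref{leading} and \ref{support}, the complex $\mathsf B_a(\lambda,\kappa,J)$ is therefore a direct sum over the components. The summand of $Z$ has one copy of $Z$ in degree $i$ for each chain $S_1\subset\ldots\subset S_{i-1}$ in the poset $\mathcal P$ of Lemma \ref{poset}. It is the augmented chain complex of $\mathcal P$ with coefficients in $Z$, shifted by $2$. Now apply that lemma.
\end{proof}

\section{The first reduction}

We now remove the bound on $|J|$.

\begin{pr}\label{relative}
The quotient $\mathsf B_{a+1}(\lambda,\kappa,J)/\mathsf B_a(\lambda,\kappa,J)$ has a finite filtration whose factors are the complexes
\[\mathsf B_{a+1}(\lambda,\nu,S)\otimes\mathsf B_a(\nu,\kappa,J\setminus S),\qquad\emptyset\neq S\subsetneq J,\quad\nu\in\Omega_{a+1}^+\setminus\Omega_a.\]
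\end{pr}
\begin{proof}
Put $N=\nabla(\lambda)$. For $0\leq r<|J|$ define a complex $\mathsf F_r$ in the same way as $\mathsf B_\Omega(N,J)$, but using in \eqref{cuts} the window $\Omega_{a+1}$ when $|S_l|\leq r$ and the window $\Omega_a$ when $|S_l|>r$. These complexes increase from $\mathsf F_0=\mathsf B_{\Omega_a}(N,J)$ to $\mathsf F_{|J|-1}=\mathsf B_{\Omega_{a+1}}(N,J)$. Their terms are good, by the analogue of \eqref{recursion}.

A partition contributes to $\mathsf F_r/\mathsf F_{r-1}$ only if some $S=S_l$ has $r$ elements. Put $Y=N_{\Omega_{a+1}}(J_1|\ldots|J_l)$. By \eqref{recursion} and exactness, the contribution is
\[(O_{\Omega_{a+1}}Y/O_{\Omega_a}Y)_{\Omega_a}(J_{l+1}|\ldots|J_i).\]
The map $d_l$, which removes $S$ from the chain, induces zero on $\mathsf F_r/\mathsf F_{r-1}$. The other maps $d_m$ act on $Y$ or on the last $i-l$ blocks, and they leave $S$ in the chain. By \eqref{layers}, $\mathsf F_r/\mathsf F_{r-1}$ is thus filtered by the complexes
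\[\mathsf B_{\Omega_{a+1}}(N,S)^U_\nu\otimes\mathsf B_{\Omega_a}(\nabla(\nu),J\setminus S),\qquad|S|=r,\quad\nu\in\Omega_{a+1}^+\setminus\Omega_a.\]
All terms are good, so we may apply the functor $(-)^U_\kappa$, which is exact on good modules.
\end{proof}

\begin{pr}\label{all}
For every nonempty $J$, every $a\geq0$, and all $\lambda\in\Omega_{a+1}^+$ and $\kappa\in\Omega_a^+$,
\[H_i(\mathsf B_a(\lambda,\kappa,J))=0\qquad\text{for }i<\min(|J|,q).\]
\end{pr}
\begin{proof}
We use induction on $|J|$, for all $a$ simultaneously. By Proposition \ref{small} we may assume that $|J|>q$.

Consider a factor in Proposition \ref{relative}. The induction hypothesis applies to $\mathsf B_{a+1}(\lambda,\nu,S)$, since $\lambda,\nu\in\Omega_{a+1}$. It applies to $\mathsf B_a(\nu,\kappa,J\setminus S)$, since $\nu\in\Omega_{a+1}$ and $\kappa\in\Omega_a$. By the K\"unneth formula, the factor has no homology in degrees below
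\[\min(|S|,q)+\min(|J\setminus S|,q),\]
and this number is at least $q+1$. Therefore
\[H_i(\mathsf B_a(\lambda,\kappa,J))\simeq H_i(\mathsf B_{a+1}(\lambda,\kappa,J))\qquad\text{for }i<q.\]

The hypotheses on $\lambda$ and $\kappa$ remain true when $a$ increases, so we may take $a$ as large as we like. For large $a$, every module \eqref{cuts} with $N=\nabla(\lambda)$ equals $\nabla(\lambda)\otimes V_J$. Then $\mathsf B_a(\lambda,\kappa,J)$ is the augmented chain complex of a sphere of dimension $|J|-2$, with constant coefficients and shifted by $2$. Its homology lies in degree $|J|>q$.
\end{proof}

From now on
\begin{equation}\label{defT}
T=\bigoplus_{\lambda\in\Lambda^+\cap2q\delta\Pi}T(\lambda).
\end{equation}
This module depends only on $G$, $\Sigma$ and $q$. Let $\mathsf C(J)$ be the bar complex with terms
\[\mathsf C_i(J)=\bigoplus_{(J_1|\ldots|J_i)}\M(V_{J_1})\otimes_E\ldots\otimes_E\M(V_{J_i}).\]
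Its differential is the alternating sum of the multiplications of adjacent factors.

\begin{theorem}\label{multilinear}
For any nonempty finite family of good lattices $V_j$, $j\in J$, with weights in $\Sigma$, we have $H_i(\mathsf C(J))=0$ for $i<\min(|J|,q)$. In particular, $\M(V_J)$ is spanned by the products $f_1\cdots f_m$, where $f_l\in\M(V_{j_l})$ and $(j_1,\ldots,j_m)$ runs over the orderings of $J$.
\end{theorem}
\begin{proof}
By Lemma \ref{factor} and \eqref{recursion}, $\mathsf C(J)\simeq\Hom_G(T,\mathsf B_{\Omega_0}(T,J))$. Take a Weyl filtration of the first $T$ and a good filtration of the second. Then $\mathsf C(J)$ is filtered by complexes $\mathsf B_0(\lambda,\kappa,J)$ with $\lambda,\kappa\in\Omega_0^+$, and Proposition \ref{all} applies. The last statement follows by induction from $H_1(\mathsf C(J))=0$ for $|J|\geq2$.
\end{proof}

\begin{cor}\label{charzero}
Let $k$ be a field of characteristic zero and $V$ any finite-dimensional $G$-module with weights in $\Sigma$. Then the graded algebra $\M=\M(k[V])$ satisfies
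\[\Tor_i^{\M}(E,E)_m=0\qquad\text{for }i<q,\ m\neq i.\]
For $q\geq3$ it is a quadratic algebra over $E=\prod_{\lambda\in\Omega_0^+}k$, and $k[V]^G\simeq e\M e$.
\end{cor}
\begin{proof}
Let $m\geq1$, $|J|=m$ and $V_j=V^*$ for all $j$. The symmetric group of $J$ acts on $\mathsf C(J)$. The coinvariants form the degree $m$ part of the normalized bar complex of $\M$ over $E$. Taking coinvariants is exact, and $\mathsf C_i(J)=0$ for $i>m$. Finally, over a semisimple $E$, $\Tor_1$ and $\Tor_2$ give the minimal generators and relations.
\end{proof}

\section{The second reduction}

A commutative $G$-algebra $A$ is \emph{admissible} if it has an exhaustive multiplicative filtration $k=A_{\leq0}\subseteq A_{\leq1}\subseteq\ldots$ by submodules, such that the quotients are good lattices and the associated graded algebra is finitely generated. For example, $k[V]$ is admissible whenever the symmetric powers of $V^*$ are good.

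A \emph{good presentation} of $A$ consists of good lattices $M$ and $R$, a $G$-map $M\to A$, and a $G$-map $\rho$ from $R$ to the tensor algebra $F$ of $M$. We require that
\begin{equation}\label{presentation}
F\otimes R\otimes F\to F\to A\to0
\end{equation}
be a strongly exact complex, where the first map is $u\otimes r\otimes v\mapsto u\rho(r)v$.

\begin{lm}\label{goodpres}
Every admissible algebra $A$ has a good presentation. Suppose that $A$ is graded, with $A_0=k$ and good lattices as components. Then one can use any graded map $M\to A_+$, from a good lattice in positive degrees, such that the image of $M^U$ generates $A^U$. In this case \eqref{presentation} is exact and the kernels of both maps are good.
\end{lm}
\begin{proof}
First let $A$ be graded. By Proposition \ref{standard}(5), $M=A_1\oplus\ldots\oplus A_s$ satisfies the condition for large $s$. For any $M$ satisfying it, $F^U\to A^U$ is onto. By Lemma \ref{surj}, applied in each degree, $F\to A$ is onto and its kernel $K$ is good.

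Let $Z$ be the kernel of $M\otimes A\to A_+$. It is a finitely generated $A$-module. Proposition \ref{standard}(5), applied to the square-zero extension $A\oplus Z$, shows that $Z^U$ is generated over $A^U$ in degrees at most some $s'$. Since $F_+=M\otimes F$, there is an exact sequence of right $F$-modules
\[0\to M\otimes K\to K\to Z\to0.\]
It remains exact on $U$-invariants, because $M\otimes K$ is good. With $R=K_1\oplus\ldots\oplus K_{s'}$ we obtain
\[K^U=(M\otimes K)^U+R^UF^U.\]

We claim that $F\otimes R\otimes F\to K$ is onto with good kernel. Assume this in degrees below $d$. Tensoring with $M$ shows that the degree $d$ part of $(M\otimes K)^U$ lies in the image of $(M\otimes F\otimes R\otimes F)^U$. So the map is onto on $U$-invariants in degree $d$, and Lemma \ref{surj} completes the induction.

For general $A$, apply the graded case to the Rees algebra $\tilde A=\bigoplus_dA_{\leq d}z^d$, with $M=\tilde A_1\oplus\ldots\oplus\tilde A_s$. The sequence
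\[0\to\tilde A\xrightarrow{\,z-1\,}\tilde A\to A\to0\]
is strongly exact. Hence adding to $R$ a trivial summand, mapped to $z-1\in F$, gives a good presentation of $A$.
\end{proof}

Fix a good presentation of $A$. Choose $\Sigma$ as in the third section and containing the weights of $M$ and $R$. Define $T$ by \eqref{defT} with $q=3$, and put $\mathcal C=\M(M)$. This is an $E$-bimodule of finite rank over $k$. Let $\tau$ be the automorphism of $\M(M\otimes M)$ that interchanges the two factors $M$.

Take copies $\mathcal C(x_1),\ldots,\mathcal C(x_n)$ of $\mathcal C$. Let $\mathcal Q_n$ be the quotient of the tensor algebra of $\bigoplus_i\mathcal C(x_i)$ over $E$ by the relations
\begin{equation}\label{quadratic}
\sum_uf_u(x_i)g_u(x_j)=\sum_vf'_v(x_j)g'_v(x_i),\qquad1\leq i,j\leq n,
\end{equation}
imposed whenever $\sum_uf_ug_u=\tau(\sum_vf'_vg'_v)$ in $\M(M\otimes M)$. These identities are parametrized by a submodule of $(\mathcal C\otimes_E\mathcal C)^{\oplus2}$, so finitely many of them suffice. They hold in $\M_n=\M(A^{\otimes n})$, also for $i=j$, because $A$ is commutative. We obtain a homomorphism
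\[\epsilon:\mathcal Q_n\to\M_n.\]

\begin{lm}\label{gamma}
For all finite sets $J$ with a labelling $\iota:J\to\{1,\ldots,n\}$, there are unique $E$-bimodule maps $\gamma_J:\M(M^{\otimes J})\to\mathcal Q_n$ such that $\gamma_\emptyset$ is the natural map from $E$ and
\[\gamma_{\{j\}}(f)=f(x_{\iota(j)}),\qquad\gamma_{J\sqcup J'}(fg)=\gamma_J(f)\gamma_{J'}(g).\]
They are compatible with bijections that preserve the labels.
\end{lm}
\begin{proof}
Let $|J|\geq2$, and assume that the maps are constructed for smaller sets. Apply Theorem \ref{multilinear} with all $V_j=M$. The formula $f\otimes g\mapsto\gamma(f)\gamma(g)$ defines a map $\mathsf C_2(J)\to\mathcal Q_n$. We must factor it through the surjection $\mathsf C_2(J)\to\mathsf C_1(J)=\M(M^{\otimes J})$.

If $|J|=2$, the map vanishes on the kernel by \eqref{quadratic}. If $|J|\geq3$, the kernel is the image of $\mathsf C_3(J)$, and the map vanishes on it by associativity in $\mathcal Q_n$. This proves existence and uniqueness, and uniqueness gives the last statement.
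\end{proof}

The module $F^{\otimes n}$ is the direct sum over $(d_1,\ldots,d_n)$ of the modules $M^{\otimes J}$, where $J$ has $d_i$ elements with label $i$. Multiplication in $F^{\otimes n}$ corresponds to disjoint union followed by a bijection that preserves the labels. So the maps $\gamma_J$ combine into an algebra homomorphism
\[\gamma:\M(F^{\otimes n})\to\mathcal Q_n.\]
It is onto, since its image contains the generators. By the last statement of Theorem \ref{multilinear}, $\epsilon\gamma$ is the map induced by $F^{\otimes n}\to A^{\otimes n}$.

Let $\rho_i:R\to F^{\otimes n}$ be $\rho$ followed by the inclusion of the $i$-th factor. For $g\in\M(R)$, the element $\gamma(\rho_ig)$ is computed as follows. Write each component of $\rho g$ in $\M(M^{\otimes d})$ as a sum of products of elements of $\mathcal C$, with permuted tensor factors. Then forget the permutations and substitute $x_i$. The result is a polynomial in the elements of $\mathcal C(x_i)$ and $E$, and this polynomial does not depend on $i$ or $n$.

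\begin{theorem}\label{main}
Let $A$ be admissible. For every $n$, the homomorphism $\epsilon:\mathcal Q_n\to\M_n$ is surjective. Its kernel is generated by the elements $\gamma(\rho_ig)$, where $1\leq i\leq n$ and $g$ runs over a basis of $\M(R)$.

Thus, if $c_1,\ldots,c_r$ is a basis of $\mathcal C$, then $\M_n$ is generated by $E$ and the $c_a(x_i)$. Its defining relations are the instances of finitely many identities in at most two variables, and these identities do not depend on $n$.
\end{theorem}
\begin{proof}
Factor $F^{\otimes n}\to A^{\otimes n}$ by replacing one copy of $F$ with $A$ at a time. Tensoring \eqref{presentation} with good modules shows that
\[\bigoplus_{1\leq i\leq n}F^{\otimes(i-1)}\otimes(F\otimes R\otimes F)\otimes F^{\otimes(n-i)}\to F^{\otimes n}\to A^{\otimes n}\to0\]
is strongly exact. Since $\End(T)$ is tilting, the sequence is exact after applying $\M$. So $\epsilon\gamma$ is onto, and hence so is $\epsilon$. As $\gamma$ is onto, $\ker\epsilon=\gamma(\ker\epsilon\gamma)$.

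The first term of the sequence is a direct sum of modules $M^{\otimes J}\otimes R$, with $J$ a labelled set and $R$ placed in some factor $i$. Write $\rho=\sum_d\rho^{(d)}$ with $\rho^{(d)}:R\to M^{\otimes d}$. For $f\in\M(M^{\otimes J}\otimes R)$, the corresponding element of $\ker\epsilon$ is
\begin{equation}\label{element}
\sum_d\gamma_{J\sqcup[d]}\bigl((1\otimes\rho^{(d)})f\bigr),
\end{equation}
where $[d]$ is a set of $d$ elements, all with label $i$. The position of $R$ inside the $i$-th factor does not matter, by the last statement of Lemma \ref{gamma}.

Apply Theorem \ref{multilinear} to the family consisting of $|J|$ copies of $M$ and one copy of $R$. It shows that $f$ is a sum of products $f'gf''$, where $J=J'\sqcup J''$, $f'\in\M(M^{\otimes J'})$, $g\in\M(R)$ and $f''\in\M(M^{\otimes J''})$. For such a product, \eqref{element} equals $\gamma_{J'}(f')\gamma(\rho_ig)\gamma_{J''}(f'')$. This proves the statement about the kernel.

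The remaining relations are \eqref{quadratic}, the multiplication table of $E$, and the table of the $E$-bimodule $\mathcal C$. All of them are given by finitely many identities.
\end{proof}

\begin{cor}\label{traces}
Let $A=k[X]$ be admissible. For every $n$ we have $k[X^n]^G\simeq e\M_ne$. This algebra is spanned by $1$ and the traces
\[\tr\bigl(c_{a_1}(x_{i_1})\cdots c_{a_m}(x_{i_m})\bigr),\qquad m\geq1.\]
In particular, the maps $c_a$ induce a closed embedding
\[X^n/\!/G\hookrightarrow\End(T)^{rn}/\!/GL(T).\]
\end{cor}
\begin{proof}
As $\mathcal C$ is an $E$-bimodule, $\M_n$ is spanned by $E$ and the words in the $c_a(x_i)$. Now use \eqref{corner}.
\end{proof}

\begin{rem}\label{generatorsonly}
The statements about generators use only $H_1(\mathsf C(J))=0$ and the surjectivity of $\M(F^{\otimes n})\to\M_n$. For them it is enough to take $q=2$ and a set $\Sigma$ containing the weights of $M$.
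\end{rem}

\section{Exceptional groups and simultaneous conjugation}

Let $\mathbf A$ be the split Albert algebra over $\Z$, with cubic norm $\det$. For $x\in\mathbf A$, let $x^\#\in\mathbf A^*$ be the differential of $\det$ at $x$. The split group $F_4$ is the automorphism group of $\mathbf A$, and the simply connected split group $E_6$ is the stabilizer of $\det$ (see \cite{gpr}).

\begin{lm}\label{admissible}
The algebra $k[X]$ is admissible in the following cases.
\begin{enumerate}
\item $G=E_6$ or $F_4$, $X=\mathbf A$, and $k=\Z$.
\item $G=E_7$, $X$ is the minuscule lattice of rank $56$, and $k=\Z[\frac12]$.
\item $G=E_8$, $X$ is its Lie algebra, and $k=\Z[\frac1{30}]$.
\item $G$ is arbitrary, $X=G$ with the conjugation action, and $k=\Z$.
\end{enumerate}
\end{lm}
\begin{proof}
In (1)--(3) we may work over an algebraically closed field, by Proposition \ref{standard}(2). Case (3) is a theorem of Andersen and Jantzen \cite[II.4.22]{jan}.

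For (1) and (2) we use a known argument. Let $G$ be the derived group of a Levi factor $L$ of a maximal parabolic subgroup of $\tilde G$, and let $Q$ be the unipotent radical. Then $Q$ is the big cell of a flag variety of $\tilde G$. So $k[Q]$ is, as a $G$-module, the increasing union of the modules $\nabla_{\tilde G}(m\omega)$, where $\omega$ is the corresponding fundamental weight. By Proposition \ref{standard}(3), $k[Q]$ is good for $G$. Hence so is each of its finite-dimensional direct summands.

For $E_6\subset E_7$ the group $Q$ is the $27$-dimensional module, and this proves (1) for $E_6$. Good $E_6$-modules are good for $F_4$ in every characteristic, by van der Kallen's theorem \cite{vdk}.

For $E_7\subset E_8$, the center $C$ of $Q$ is one-dimensional and $Q/C=X$. A central involution $s$ of $L$ acts as $-1$ on $X$ and trivially on $C$. So ${}^su\,u\in C$ for $u\in Q$. In characteristic different from $2$, the map $u\mapsto u({}^su\,u)^{-1/2}$ is constant on cosets of $C$ and gives an $L$-equivariant section $X\to Q$. Thus $k[X]$ is a direct summand of $k[Q]$.

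In (4), take any zonotope $\Pi$ as in the third section. Let $A_{\leq d}$ be the truncation of $k[G]$, under left translations, to the window $\Lambda\cap d\Pi$. This filtration is multiplicative. By the theorem of Donkin and Koppinen \cite[II.4.20 and Appendix B]{jan}, $A_{\leq d}$ has a $G\times G$-filtration with one factor $\nabla(\lambda)\otimes\nabla(-w_0\lambda)$ for each $\lambda\in\Lambda^+\cap d\Pi$. Here $w_0$ is the longest element of $W$. So $A_{\leq0}=k$, and the quotients $A_{\leq d}/A_{\leq d-1}$ are good for conjugation. The $U\times U$-invariants of the Rees algebra form the algebra of the monoid $\{(\lambda,d)\mid\lambda\in\Lambda^+\cap d\Pi\}$, which is finitely generated by Gordan's lemma. By Lemma \ref{surj} for $G\times G$, the Rees algebra is generated by finitely many of its components.
\end{proof}

\begin{theorem}\label{exceptional}
Theorem \ref{main} and Corollary \ref{traces} hold in the four cases of Lemma \ref{admissible}. For $G=F_4$ or $E_6$, the generators can be taken to be the constants, the norms $\det(x_i)$, and the matrices
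\[f(x_i),\quad g(x_i^\#),\]
where $f$ and $g$ run over bases of $\Hom_G(\mathbf A,\End(T))$ and $\Hom_G(\mathbf A^*,\End(T))$. In particular, the algebra $\Z[\mathbf A^n]^G$ is generated by the norms and the traces of words in these matrices.
\end{theorem}
\begin{proof}
Only the choice of generators needs proof. Let $G=E_6$ and $M=\mathbf A^*\oplus\mathbf A\oplus\Z$, with summands in degrees $1,2,3$. Map $M$ to $\Z[\mathbf A]$ by taking linear forms in $x$, linear forms in $x^\#$, and multiples of $\det(x)$. The lattice $M$ is good, because $\mathbf A$ is minuscule.

Let $p_1,p_2,p_3$ be the images of the three highest weight vectors. They freely generate $\Q[\mathbf A]^U$ (see \cite{brion}), and distinct monomials in them differ in degree or in weight. Each $p_i$ is nonzero modulo every prime, and hence so is every monomial. Therefore the monomials form a basis of $\Z[\mathbf A]^U$. By Lemma \ref{goodpres}, $M$ extends to a good presentation.

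In this presentation the kernels are good. By \cite{vdk} they remain good for $F_4$, so it is also a good presentation for $F_4$. In both cases $\mathcal C=\M(\mathbf A^*)\oplus\M(\mathbf A)\oplus E$, which gives the stated generators.
\end{proof}

We turn to case (4). Let $\Gamma$ be a group and let $\mathbb F_n$ be the free group of rank $n\geq1$. Lafforgue's $G$-pseudocharacters of $\Gamma$ \cite{laf} are the points of the ring
\[\mathcal B(\Gamma)=\varinjlim_{\mathbb F_n\to\Gamma}\Z[G^n]^G\]
(see \cite{em,quast}). Their definition involves functions of arbitrarily many group variables. Over a field of characteristic zero, Weidner \cite{weid} used Weyl's theorem to reduce it to finitely many functions.

By Theorem \ref{main}, we can write $c_a(xy^{-1})=P_a(x,y)$, where $P_a$ is a noncommutative polynomial in the elements of $E$, the $c_b(x)$ and the $c_b(y)$. Let $\mathcal H(\Gamma)$ be the ring generated by $E$ and symbols $c_a(g)$, for $1\leq a\leq r$ and $g\in\Gamma$. Its relations are the identities of Theorem \ref{main} and the identities $c_a(xy^{-1})=P_a(x,y)$, with arbitrary elements of $\Gamma$ substituted for the two variables.

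\begin{cor}\label{pseudo}
For every split reductive group $G$ over $\Z$ and every group $\Gamma$, we have $\mathcal B(\Gamma)\simeq e\mathcal H(\Gamma)e$.
\end{cor}
\begin{proof}
Since $G^n=\Hom(\mathbb F_n,G)$, the algebra $\M_n$ is a functor of $\mathbb F_n$. By Theorem \ref{main}, every $\phi:\mathbb F_n\to\Gamma$ gives a homomorphism $\phi_*:\M_n\to\mathcal H(\Gamma)$. Consider the words $w$ such that $\phi_*(c_a(w))=c_a(\phi(w))$ for all $a$. They include the free generators and are closed under $(u,v)\mapsto uv^{-1}$, so they exhaust $\mathbb F_n$. Hence the maps $\phi_*$ define a homomorphism $\varinjlim\M_n\to\mathcal H(\Gamma)$.

Conversely, the identities defining $\mathcal H(\Gamma)$ hold in $\M_2$, and therefore in the colimit. This gives the inverse homomorphism. The index category is nonempty and has binary coproducts, so it is sifted, and colimits of rings over it are computed on the underlying modules. They commute with passing to the direct summand $e(-)e$. Now use \eqref{corner}.
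\end{proof}

\begin{rem}\label{basechange}
By Proposition \ref{standard}(1), the modules $E$, $\mathcal C$, $\M_n$ and $k[X^n]^G$ commute with base change, and so does a presentation by generators and relations. Thus Theorem \ref{main}, Corollary \ref{traces} and Theorem \ref{exceptional} hold over every commutative $k$-algebra, with the same generators and the same identities. In particular, one list of generators and identities describes the concomitants of $F_4$, and one those of $E_6$, for any number of Albert algebra elements over all fields, including those of characteristic $2$ and $3$.
\end{rem}

\end{document}
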